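\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The McCarthy Champagne conjecture]{The McCarthy Champagne conjecture fails in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"owner's theorem describes the functions which preserve the order of self-adjoint matrices. When one matrix is replaced by a commuting $d$-tuple, monotonicity can be understood (i) locally, along increasing paths of commuting tuples, or (ii) globally, for every ordered pair of commuting tuples. Agler, McCarthy and Young characterized (i) and asked whether it implies (ii) on convex sets. The affirmative answer is known as the McCarthy Champagne conjecture. We derive necessary conditions for (ii) from joint Halmos dilations, and sufficient conditions for (i) from sums of squares. We then exhibit a rational function on the positive octant of $\R^3$ which meets the sufficient conditions and violates the necessary ones. Hence the conjecture is false for every $d\ge 3$. For rational functions on products of intervals, three is the least number of variables in which this can happen.
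\end{abstract}

\maketitle

\section{Introduction}

The theory of matrix monotone functions begins with L\"owner's theorem \cite{Lo}: {\em a real function $f$ on an open interval $I$ satisfies $f(A)\le f(B)$ for all self-adjoint matrices $A\le B$ with spectra in $I$ if and only if it continues analytically to a map of the upper half-plane $\Pi$ into its closure.} In this setting monotonicity is an infinitesimal property, because $A$ and $B$ are joined by the increasing path $(1-\tau)A+\tau B$.

Agler, McCarthy and Young \cite{AMY} took up the corresponding theory for commuting tuples. Let $f$ be a real $C^1$ function on an open set $E\subset\R^d$. By a {\em tuple over $E$} we mean a commuting $d$-tuple $\bA=(A_1,\dots,A_d)$ of self-adjoint matrices with joint spectrum in $E$. The matrix $f(\bA)$ is defined by simultaneous diagonalization, and $\bA\le\bB$ means that $A_j\le B_j$ for each $j$. The function $f$ is {\em globally operator monotone} on $E$ if
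$$
\bA\le \bB\quad\Longrightarrow\quad f(\bA)\le f(\bB)
$$
for tuples over $E$ of every size. It is {\em locally operator monotone} on $E$ if
$$
\bA'(0)\ge 0\quad\Longrightarrow\quad \frac{d}{d\tau}f(\bA(\tau))\Big|_{\tau=0}\ge0
$$
for $C^1$ paths of tuples over $E$ of every size. The segment joining two commuting tuples usually contains noncommuting ones, so the passage from local to global is now a problem.

The local notion is characterized in \cite{AMY} by means of the {\em Pick--Agler class}. This class consists of the holomorphic functions on $\Pi^d$ for which there are positive semidefinite kernels $k_1,\dots,k_d$ with
$$
f(\zeta)-\overline{f(\zeta')}=\sum_{j=1}^d(\zeta_j-\overline{\zeta_j'})\,k_j(\zeta,\zeta').
$$
The same paper proves that a rational function of two variables which is locally operator monotone on a rectangle is globally operator monotone there, and asks whether local implies global on convex sets in general. Bickel, Pascoe and Tully-Doyle \cite{BPT} record the expected answer as the {\em McCarthy Champagne conjecture}: {\em a Pick--Agler function which continues analytically, with real values, across a convex open set $E\subset\R^d$ is globally operator monotone on $E$.} They confirm it for quasi-rational functions of two variables and for perspective functions of $d$ variables. For functions of noncommuting tuples the segment is available again, and L\"owner's theorem has a full analogue (see \cite{PT}). P\'alfia \cite{Pa} linked the two theories by lifting globally monotone functions on the positive orthant to noncommuting tuples.

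We show that the conjecture is false.

\begin{thm}\label{T:main}
Let $d\ge3$, and let $E\subset\R^d$ be a product of open intervals, at least three of which differ from $\R$. There is a real rational function $f$ without poles on $E$ such that:
\begin{enumerate}
\item $f$ is in the Pick--Agler class and is locally operator monotone on $E$;
\item there are tuples $\bA\le\bB$ over $E$, consisting of real symmetric matrices, with $f(\bA)\not\le f(\bB)$.
\end{enumerate}
\end{thm}

By the two-variable theorem of \cite{AMY}, the number three cannot be lowered here.

One step of our argument resembles the method of Ball and Sau \cite{BS} for the rational dilation problem on the tetrablock (a problem since settled by Mandal and Ray \cite{MR}). They write a lift as a $2\times2$ block matrix and extract a necessary condition in terms of joint Halmos dilations to commuting normal tuples. In Section~\ref{S:cond} a block-matrix computation shows that a globally monotone function must respect joint Halmos dilations. This forces a resolvent representation to be positive on a large cone, whereas local monotonicity needs positivity only on a cone which may be as thin as we please. In Section~\ref{S:special} we construct a function which has a representation of the second kind and none of the first.

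\section{The monotonicity problem for commuting tuples: necessary conditions and sufficient conditions}\label{S:cond}

It is convenient to homogenize. We write points of $\R^{d+1}$ as $\xi=(t,y)$ with $t\in\R$ and $y\in\R^d$, and put $e=(1,0)$. A {\em form} is a homogeneous polynomial with real coefficients. We consider real-analytic functions $F$, positively homogeneous of degree one on an open convex cone containing $e$, whose expansion near $e$ is
\begin{equation}\label{moments}
F(t,y)=t-\sum_{k\ge0}\frac{m_k(y)}{t^{k+1}},
\end{equation}
where $m_k$ is a form of degree $k+2$. We call the $m_k$ the {\em moments} of $F$. Given points $e_0,\dots,e_d$ of the cone, we associate with $F$ the function
\begin{equation}\label{slice}
f(x)=F(e_0+x_1e_1+\dots+x_de_d),\qquad x\in(0,\infty)^d.
\end{equation}
A {\em realization} of $F$ consists of a real Hilbert space $\cH$, a linear map $y\mapsto T(y)=\sum_l y_lT_l$ into the bounded self-adjoint operators on $\cH$, and a linear map $y\mapsto\beta(y)\in\cH$, such that
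\begin{equation}\label{realization}
m_k(y)=\langle T(y)^k\beta(y),\beta(y)\rangle\qquad(k\ge0).
\end{equation}
Equivalently, $F(t,y)=t-\langle(tI-T(y))^{-1}\beta(y),\beta(y)\rangle$ near $e$.

\subsection{Necessary conditions for global operator monotonicity}

A tuple $\bA$ is a {\em joint Halmos dilation} of $\bB$ if there is an isometry $V$ with $B_j=V^*A_jV$ for all $j$. The first part of the next result adapts a familiar one-variable argument (see \cite{HP}). The second is in substance P\'alfia's lifting theorem \cite{Pa}. We prove both in the form we need.

\begin{proposition}\label{P:nec}
Let $e_0,\dots,e_d$ be a basis of $\R^{d+1}$, and suppose that the open cone $\Sigma$ which it generates contains $e$. Let $F$ be as above on $\Sigma$, and suppose that the function $f$ in \eqref{slice} is globally operator monotone on real symmetric tuples over $(0,\infty)^d$. Then:
\begin{enumerate}
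\item if $\bA$ and $\bB$ are such tuples and $B_j=V^*A_jV$ for a real isometry $V$, then $V^*f(\bA)V\le f(\bB)$;
\item $F$ has a realization with $tI-T(y)\ge0$ for all $(t,y)\in\overline\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose the space of $\bA$ along the range of $V$. Given $\varepsilon>0$, for all large $\lambda$ we have
$$
A_j=\begin{bmatrix}B_j&C_j^*\\C_j&D_j\end{bmatrix}\le
\begin{bmatrix}B_j+\varepsilon I&0\\0&\lambda I\end{bmatrix}\qquad(j=1,\dots,d).
$$
The matrices on the right form a tuple over $(0,\infty)^d$. Apply $f$, compare the upper left corners, and let $\varepsilon\to0$. This proves (1). We prove (2) in three steps.

{\em Step 1: a homogeneous form of (1).}
Fix a finite set $S\subset\Sigma$. Let $\cS$ be the space of real symmetric matrices indexed by $S$, with diagonal matrix units $E_\sigma$, and put $\Xi=\sum_{\sigma\in S}\sigma\otimes E_\sigma\in\R^{d+1}\otimes\cS$. We claim that, for finite sums with $\xi_k\in\Sigma$ and $P_k\ge0$,
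\begin{equation}\label{jensen}
\sum_k\xi_k\otimes P_k=\Xi\quad\Longrightarrow\quad\sum_kF(\xi_k)P_k\le\sum_\sigma F(\sigma)E_\sigma .
\end{equation}
Write $\xi_k=\alpha_k(e_0+\sum_ja_{kj}e_j)$ and $\sigma=\alpha_\sigma(e_0+\sum_jb_{\sigma j}e_j)$, where all coefficients are positive. Put $N=\sum_\sigma\alpha_\sigma^{-1/2}E_\sigma$ and $P_k'=\alpha_kNP_kN$. The hypothesis in \eqref{jensen} becomes
$$
\sum_kP_k'=I,\qquad \sum_ka_{kj}P_k'=\sum_\sigma b_{\sigma j}E_\sigma=:B_j .
$$
Thus the column $V$ with entries $(P_k')^{1/2}$ is an isometry, and the matrices $A_j=\bigoplus_ka_{kj}I$ form a joint Halmos dilation of $\bB$. By (1), $\sum_kf(a_k)P_k'\le f(\bB)$. Multiplying on both sides by $N^{-1}$ gives \eqref{jensen}.

{\em Step 2: separation.}
Let $\mathbf 1\in\R^S$ have all entries equal to one. Let $\cK$ be the convex cone of all pairs
$$
\Big(\sum_k\xi_k\otimes P_k,\ \mu\Big)\quad\text{with}\quad \xi_k\in\Sigma,\quad P_k\ge0,\quad \mu\le\sum_kF(\xi_k)\langle P_k\mathbf 1,\mathbf 1\rangle .
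$$
The point $(\Xi,\sum_\sigma F(\sigma))$ lies in $\cK$, and by \eqref{jensen} it is not an interior point. So some nonzero linear functional is nonnegative on $\cK$ and vanishes at this point.

The coefficient of $\mu$ in this functional is clearly $\le0$. It is not zero, because $\Xi$ is interior to the projection of $\cK$ to $\R^{d+1}\otimes\cS$. To see this, choose a basis $e_0',\dots,e_d'$ inside $\Sigma$ whose open cone contains $S$. The components of $\Xi$ in this basis are positive definite, and so are those of all nearby tensors.

After normalizing, we obtain a linear map $\xi\mapsto\Gamma_\xi\in\cS$ with
$$
\Gamma_\xi\ge F(\xi)\mathbf 1\mathbf 1^*\quad(\xi\in\Sigma),\qquad
\sum_\sigma\Gamma_\sigma(\sigma,\sigma)=\sum_\sigma F(\sigma).
$$
Hence the positive semidefinite matrix $\Gamma_\sigma-F(\sigma)\mathbf 1\mathbf 1^*$ has a zero in the diagonal position $\sigma$, and so its entire row $\sigma$ vanishes. Also, the linear function $\xi\mapsto\Gamma_\xi(\sigma,\sigma)$ majorizes $F$ and touches it at $\sigma$, so it is the differential $dF(\sigma)$. By positivity, for $\xi\in\Sigma$,
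$$
|\Gamma_\xi(\sigma,\sigma')-F(\xi)|^2\le\big(dF(\sigma)\xi-F(\xi)\big)\big(dF(\sigma')\xi-F(\xi)\big).
$$
This bound does not depend on $S$. By Tychonoff's theorem we may pass to a cluster point as $S$ increases to $\Sigma$.

We regard the resulting kernel $\Gamma_\xi$ as a symmetric bilinear form on the finitely supported real functions $c$ on $\Sigma$. Let $\pi(c)$ be the sum of the values of $c$, and let $\chi_\sigma$ be the indicator function of $\{\sigma\}$. Then $\Gamma_\xi$ is linear in $\xi$, and
\begin{align}
\Gamma_\xi[c,c]&\ge F(\xi)\pi(c)^2 &&(\xi\in\Sigma),\label{G1}\\
\Gamma_\sigma[\chi_\sigma,c]&=F(\sigma)\pi(c)&&(\sigma\in\Sigma),\label{G2}\\
\Gamma_{(t,y)}[\chi_e,\chi_e]&=t.\label{G3}
\end{align}

{\em Step 3: the realization.}
Let $\cH$ be the Hilbert space obtained from $\operatorname{Ker}\pi$ and the form $\Gamma_e$ by separation and completion. By \eqref{G1}, $\Gamma_\xi\ge0$ on $\operatorname{Ker}\pi$ for every $\xi\in\Sigma$. Since $e$ is interior to $\Sigma$, each $\Gamma_\xi$ is bounded on $\operatorname{Ker}\pi$ by a multiple of $\Gamma_e$. So there are bounded self-adjoint operators $T(y)$, linear in $y$, with
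$$
\Gamma_{(t,y)}[c,c']=\langle(tI-T(y))c,c'\rangle\qquad(c,c'\in\operatorname{Ker}\pi),
$$
and $tI-T(y)\ge0$ on $\overline\Sigma$.

Apply the Cauchy--Schwarz inequality to the form $\Gamma_\xi-F(\xi)\pi^2$. It shows that $c\mapsto\Gamma_\xi[\chi_e,c]$ is bounded on $\cH$ for $\xi\in\Sigma$, and hence for all $\xi$. By \eqref{G2} this functional is zero when $\xi=e$. Therefore $\Gamma_{(t,y)}[\chi_e,c]=-\langle\beta(y),c\rangle$ for a linear map $\beta$.

For $\sigma=(t,y)\in\Sigma$, let $v_\sigma\in\cH$ be the class of $\chi_\sigma-\chi_e$. Use \eqref{G2} first with $c\in\operatorname{Ker}\pi$ and then with $c=\chi_e$. In view of \eqref{G3} we get
$$
(tI-T(y))v_\sigma=\beta(y),\qquad F(\sigma)=t-\langle\beta(y),v_\sigma\rangle .
$$
Near $e$ the operator $tI-T(y)$ is invertible, and \eqref{realization} follows.
\end{proof}

\subsection{Sufficient conditions for local operator monotonicity}

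Fix degrees $n_1,\dots,n_r$, and let $H=[H_{ij}]$ be a symmetric matrix whose $(i,j)$ entry is a form of degree $n_i+n_j$ in $y$. Write $[y]_n$ for the column of all monomials of degree $n$. A {\em Gram matrix} for $H$ is a real symmetric block matrix $[G_{ij}]$ with $H_{ij}=[y]_{n_i}^*G_{ij}[y]_{n_j}$. We call $H$ a {\em sum of squares} if it has a positive semidefinite Gram matrix. This means that $H_{ij}=\langle w_i,w_j\rangle$ for some vector-valued forms $w_i$ of degree $n_i$. We call $H$ a {\em strict sum of squares} if it has a positive definite Gram matrix.

The linear map from Gram matrices to matrices of forms is surjective, so the strict sums of squares form an open set. This set is stable under addition of sums of squares.

The idea of building a symmetric pencil from a Gram matrix comes from the theory of hyperbolic polynomials; see Netzer, Plaumann and Thom \cite{NPT} and Kummer \cite{Ku}.

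\begin{thm}\label{T:suf}
Let $g=t^r+g_1(y)t^{r-1}+\dots+g_r(y)$ be a form of degree $r$ with no zeros on an open convex cone $\Lambda\ni e$. Let $h$ be a form of degree $r+1$ whose degree in $t$ is less than $r$, and put $F=t-h/g$. Suppose that the Hankel matrix of moments $[m_{i+j}]_{i,j=0}^{r-1}$ is a strict sum of squares, with degrees $1,\dots,r$.

Then $e$ has a neighborhood $U\subset\Lambda$ with the following property. For all $e_0\in\Lambda$ and $e_1,\dots,e_d\in U$, the rational function $f$ in \eqref{slice} has no poles on $(0,\infty)^d$, is locally operator monotone there, and belongs to the Pick--Agler class.
\end{thm}

\begin{proof}
Since $g\sum_km_kt^{-k-1}=h$ is a polynomial,
\begin{equation}\label{rec}
m_{k+r}+g_1m_{k+r-1}+\dots+g_rm_k=0\qquad(k\ge0).
\end{equation}
Use a positive definite Gram matrix as the inner product on the space $\cH$ on which it acts. For $0\le i<r$ let $w_i(y)\in\cH$ be the column $[y]_{i+1}$ placed in the $i$th block, and put $w_r=-(g_1w_{r-1}+\dots+g_rw_0)$. By \eqref{rec},
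\begin{equation}\label{hankel}
\langle w_i(y),w_j(y)\rangle=m_{i+j}(y)\qquad(0\le i\le r,\ 0\le j<r).
\end{equation}

We first find self-adjoint $T_1,\dots,T_d$ on $\cH$ with
\begin{equation}\label{shift}
T(y)w_i(y)=w_{i+1}(y)\qquad(0\le i<r).
\end{equation}
The coefficient vectors of $w_0,\dots,w_{r-1}$ form a basis of $\cH$. So an operator $T_l$ is specified by an arbitrary choice of the polynomials $K^{ij}_l(y,y')=\langle T_lw_i(y),w_j(y')\rangle$ of bidegree $(i+1,j+1)$. For each pair $(i,j)$ we look for a vector $K^{ij}=(K^{ij}_1,\dots,K_d^{ij})$ with
\begin{equation}\label{twoeq}
y\cdot K^{ij}=\langle w_{i+1}(y),w_j(y')\rangle,\qquad
y'\cdot K^{ij}=\langle w_i(y),w_{j+1}(y')\rangle .
\end{equation}
The first equation has a solution $K$, because its right side has positive degree in $y$. By \eqref{hankel}, the polynomial
$$
P(y,y')=\langle w_i(y),w_{j+1}(y')\rangle-y'\cdot K(y,y')
$$
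vanishes for $y'=y$. Two monomials with the same bidegree and the same restriction to $y'=y$ are congruent modulo the minors $y_ly_m'-y_my_l'$. Hence $P=y'\cdot Ny$ for a skew-symmetric matrix $N$ of polynomials of bidegree $(i,j+1)$. Then $K^{ij}=K+Ny$ solves both equations in \eqref{twoeq}.

The equations persist when $K^{ij}(y,y')$ is replaced by $\frac12(K^{ij}(y,y')+K^{ji}(y',y))$. After this replacement the $T_l$ are self-adjoint, and the first equation in \eqref{twoeq} gives \eqref{shift}.

Put $\beta=w_0$. By \eqref{shift}, $g(T(y),y)\beta(y)=0$. So the two sides of \eqref{realization} satisfy the same recurrence. They agree for $k<r$, and thus we have a realization of $F$. Define
$$
v(t,y)=\frac{1}{g(t,y)}\cdot\frac{g(t,y)-g(\lambda,y)}{t-\lambda}\bigg|_{\lambda=T(y)}\,\beta(y),
$$
where the second factor is understood as a polynomial in $\lambda$. This rational function has no poles on $\Lambda$ and satisfies $(tI-T(y))v=\beta(y)$. On $\R\oplus\cH$ put
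$$
M(t,y)=\begin{bmatrix}t&-\beta(y)^*\\-\beta(y)&tI-T(y)\end{bmatrix},\qquad
\widehat v=\begin{bmatrix}1\\v\end{bmatrix},\qquad\text{so that}\qquad
M\widehat v=\begin{bmatrix}F\\0\end{bmatrix}.
$$
Since $M(e)=I$, we have $M>0$ on a neighborhood $U\subset\Lambda$ of $e$.

Now take $e_0\in\Lambda$ and $e_1,\dots,e_d\in U$, and regard $M$ and $\widehat v$ as functions of $x$, as in \eqref{slice}. For $x\in(0,\infty)^d$ the point $e_0+\sum_jx_je_j$ lies in $\Lambda$, so $f$ and $\widehat v$ have no poles there. For a tuple $\bA$ over $(0,\infty)^d$ put $M(\bA)=M(e_0)\otimes I+\sum_jM(e_j)\otimes A_j$. Then $M(\bA)\widehat v(\bA)$ is the column with entries $f(\bA)$ and $0$. For two such tuples it follows that
\begin{align*}
f(\bB)-f(\bA)&=\widehat v(\bB)^*\big(M(\bB)-M(\bA)\big)\widehat v(\bA)\\
&=\widehat v(\bB)^*\Big(\sum_jM(e_j)\otimes(B_j-A_j)\Big)\widehat v(\bA).
\end{align*}
Along a $C^1$ path through $\bA$, the derivative of $f$ is therefore
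$$
\widehat v(\bA)^*\Big(\sum_jM(e_j)\otimes A_j'\Big)\widehat v(\bA),
$$
which is positive semidefinite when every $A_j'$ is.

Finally, on $\Pi^d$ the lower right block of $M$ has positive definite imaginary part. It is therefore invertible, and $\widehat v$ and $f$ are holomorphic on $\Pi^d$. The same computation gives
$$
f(\zeta)-\overline{f(\zeta')}=\sum_j(\zeta_j-\overline{\zeta'_j})\,\widehat v(\zeta')^*M(e_j)\widehat v(\zeta),
$$
so $f$ is in the Pick--Agler class.
\end{proof}

\section{Rational functions with special structure}\label{S:special}

From now on $d=3$, and we write $y=(z,u)\in{\mathbb C}\times\R$. Fix $\delta=1/100$ and define the forms
\begin{gather*}
a=|z|^2,\qquad Q=\tfrac12(a+u^2),\qquad \Delta=Q-a,\\
p=a^2+\delta Q^2+(3+\delta^{-1})\Delta^2,\qquad q=\operatorname{Re}z^5 .
\end{gather*}
For parameters $0<\varepsilon\le\theta\le1$ we consider
\begin{equation}\label{F}
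F(t,y)=t-\frac{\theta}{\varepsilon}\,\frac{tQ}{t^2-\varepsilon Q}-\frac{tp+q}{(t^2-\varepsilon Q)(t^2-Q)} .
\end{equation}
This function has the form required in Theorem~\ref{T:suf}, with $r=4$ and
$$
g=(t^2-\varepsilon Q)(t^2-Q),\qquad \Lambda=\{(t,y):t>\sqrt{Q(y)}\}.
$$
Expanding in powers of $1/t$, we find
\begin{equation}\label{m}
\begin{gathered}
m_0=\theta\varepsilon^{-1}Q,\qquad m_1=0,\qquad m_2=p+\theta Q^2,\qquad m_3=q,\\
m_4=(1+\varepsilon)Qp+\theta\varepsilon Q^3,\qquad m_5=(1+\varepsilon)Qq,\\
m_6=(1+\varepsilon+\varepsilon^2)Q^2p+\theta\varepsilon^2Q^4 .
\end{gathered}
\end{equation}

\begin{lemma}\label{L:sos}
The following matrix is a sum of squares, with degrees $2,3$:
$$
\begin{bmatrix}p&q\\q&Qp\end{bmatrix}-\frac\delta2\begin{bmatrix}Q^2&0\\0&Q^3\end{bmatrix}.
$$
\end{lemma}

\begin{proof}
The inner products of the vectors $z^2$ and $\overline z^{\,3}$ in ${\mathbb C}=\R^2$ form the matrix $\left[\begin{smallmatrix}a^2&q\\q&a^3\end{smallmatrix}\right]$. It remains to see that $p-a^2-\frac\delta2Q^2$ and $Qp-a^3-\frac\delta2Q^3$ are sums of squares. This is evident for the first. For the second, use $a=Q-\Delta$ and $u^2=Q+\Delta$ to get
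\begin{align*}
Qp-a^3&=\delta Q^3+Q^2\Delta+\delta^{-1}Q\Delta^2+u^2\Delta^2\\
&=\tfrac34\delta Q^3+\delta^{-1}Q\big(\Delta+\tfrac12\delta Q\big)^2+u^2\Delta^2 .\qedhere
\end{align*}
\end{proof}

The next two propositions compare $F$ with the two sets of conditions in Section~\ref{S:cond}.

\begin{proposition}\label{P:strict}
For each $\theta\in(0,1]$ and all sufficiently small $\varepsilon>0$, the matrix $[m_{i+j}]_{i,j=0}^3$ is a strict sum of squares.
\end{proposition}

\begin{proof}
Multiplying the first row and column by $\sqrt\varepsilon$ does not affect the assertion. By \eqref{m}, as $\varepsilon\to0$ the rescaled matrix tends to $\theta Q\oplus L$, where
$$
L=\begin{bmatrix}p+\theta Q^2&q&Qp\\q&Qp&Qq\\Qp&Qq&Q^2p\end{bmatrix}
=\begin{bmatrix}\theta Q^2&0&0\\0&0&0\\0&0&0\end{bmatrix}
+J^*\begin{bmatrix}p&q\\q&Qp\end{bmatrix}J
$$
and $J=\left[\begin{smallmatrix}1&0&Q\\0&1&0\end{smallmatrix}\right]$. By Lemma~\ref{L:sos}, $L$ is obtained by adding a sum of squares to the matrix of the quadratic form
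$$
(c_1,c_2,c_3)\mapsto Q^2\big(\theta c_1^2+\tfrac\delta2(c_1+Qc_3)^2\big)+\tfrac\delta2Q^3c_2^2 .
$$
The binary form $\theta c^2+\frac\delta2(c+c')^2$ is positive definite. Hence, for some $\kappa>0$, the matrix $L-\kappa\operatorname{diag}(Q^2,Q^3,Q^4)$ is a sum of squares.

Each power $Q^n$ is a combination, with positive coefficients, of the squares of all monomials of degree $n$. So $\operatorname{diag}(Q,Q^2,Q^3,Q^4)$ is a strict sum of squares, and therefore so is $\theta Q\oplus L$. Since the strict sums of squares form an open set, the result follows.
\end{proof}

\begin{proposition}\label{P:obstruction}
There is a $\theta_0\in(0,1]$ such that, for $0<\varepsilon\le\theta\le\theta_0$, no realization of $F$ satisfies $T_3\le I$. Here $T_3$ is the coefficient of $u$ in $T(y)$.
\end{proposition}

\begin{proof}
Suppose that such a realization exists, and put $w_j(y)=T(y)^j\beta(y)$. Then $w_j$ is an $\cH$-valued form of degree $j+1$, and $\langle w_i,w_j\rangle=m_{i+j}$. Below, the constants in $O(\cdot)$ are independent of $\theta$, $\varepsilon$ and the realization, and a prime denotes $\partial/\partial u$.

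{\em Step 1: an approximate eigenvector.}
For $y\ne0$ put
$$
\lambda=\sqrt Q,\qquad s=\lambda w_1+w_2,\qquad R=w_3-Qw_1 .
$$
Then
\begin{equation}\label{eig}
T(y)s=\lambda s+R.
\end{equation}
By \eqref{m},
$$
\|R\|^2=m_6-2Qm_4+Q^2m_2=\theta(1-\varepsilon)^2Q^4-\varepsilon(1-\varepsilon)Q^2p\le\theta Q^4 .
$$
On the set $\{Q\le1\}$ we thus have $\|R\|=O(\sqrt\theta)$, while $\|w_1\|$ and $\|w_2\|$ are $O(1)$. The same estimates hold for $R'$, $w_1'$ and $w_2'$. Indeed, all norms on the space of scalar forms of a given degree are equivalent, and we may apply this to inner products with unit vectors of $\cH$.

Differentiate \eqref{eig} with respect to $u$ and take the inner product with $s$. Since $T(y)$ is self-adjoint, a second use of \eqref{eig} gives
\begin{equation}\label{HF}
\langle T_3s,s\rangle=\lambda'\|s\|^2+\langle R',s\rangle-\langle s',R\rangle .
\end{equation}

{\em Step 2: two circles.}
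On the circles $y=(e^{i\varphi},\pm1)$ we have
$$
Q=1,\qquad \Delta=0,\qquad p=1+\delta,\qquad q=\cos5\varphi,\qquad \lambda'=\pm\tfrac12 .
$$
There $s=w_1+w_2$, and
$$
\|s\|^2=m_2+2m_3+m_4=2(1+\delta+\cos5\varphi)+O(\theta).
$$
Define $\gamma_\pm(\varphi)=(I-T_3)^{1/2}s(e^{i\varphi},\pm1)$. By \eqref{HF},
$$
\|\gamma_\pm(\varphi)\|^2=(2\mp1)(1+\delta+\cos5\varphi)+O(\sqrt\theta).
$$
Choose $\theta_0$ so that the last term has modulus at most $\delta$ when $\theta\le\theta_0$. Then
\begin{equation}\label{gamma}
\big|\,\|\gamma_\pm(\varphi)\|^2-(2\mp1)(1+\cos5\varphi)\big|\le4\delta\qquad\text{for all }\varphi.
\end{equation}

{\em Step 3: five points on each circle.}
Each $\gamma_\pm$ is a trigonometric polynomial of degree at most three,
$$
\gamma_\pm(\varphi)=\sum_{|k|\le3}c_\pm(k)e^{ik\varphi},
$$
with coefficients in the complexification of $\cH$. The frequencies $3$ and $-3$ come only from the terms $z^3$ and $\overline z^{\,3}$ of $w_2$, which do not involve $u$. So
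$$
c_+(3)=c_-(3)=:c(3),\qquad c_+(-3)=c_-(-3)=:c(-3).
$$
Consider the trigonometric polynomial
$$
\gamma_0(\varphi)=c(3)\big(e^{3i\varphi}+e^{-2i\varphi}\big)+c(-3)\big(e^{-3i\varphi}+e^{2i\varphi}\big),
$$
which is the same for both signs. It vanishes at the five points $\varphi_1,\dots,\varphi_5$ where $e^{5i\varphi}=-1$. Moreover, $\gamma_\pm-\gamma_0$ has degree at most two, so its mean square over the circle equals its mean square over these five points. Writing $\|\cdot\|_2$ for the $L^2$ norm with respect to normalized arc length, we get from \eqref{gamma}
$$
\|\gamma_\pm-\gamma_0\|_2^2=\frac15\sum_{l=1}^5\|\gamma_\pm(\varphi_l)\|^2\le4\delta .
$$
Hence $\|\gamma_--\gamma_+\|_2\le4\sqrt\delta=0.4$. On the other hand, integrating \eqref{gamma} gives
$$
\|\gamma_-\|_2-\|\gamma_+\|_2\ge\sqrt{2.96}-\sqrt{1.04}>0.6 .
$$
This is a contradiction.
\end{proof}

We can now assemble the counterexample.

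\begin{example}\label{E:main}
Take $\theta=\theta_0$, and then take $\varepsilon\le\theta$ small enough for Proposition~\ref{P:strict}. Let $F$ be the function \eqref{F}, and let $U$ be the neighborhood of $e$ provided by Theorem~\ref{T:suf}. With $\omega=e^{2\pi i/3}$, define in the coordinates $(t,z,u)$
$$
e_0=(1,0,1),\qquad e_j=(1,\rho\,\omega^j,-\rho)\quad(j=1,2,3),
$$
where $\rho>0$ is so small that $e_1,e_2,e_3\in U$. The point $e_0$ lies in $\Lambda$, since $Q=\frac12$ there. By Theorem~\ref{T:suf}, the rational function
$$
f(x)=F\big(1+x_1+x_2+x_3,\ \ \rho(\omega x_1+\omega^2x_2+x_3),\ \ 1-\rho(x_1+x_2+x_3)\big)
$$
is in the Pick--Agler class, has no poles on $(0,\infty)^3$, and is locally operator monotone there.

The points $e_0,\dots,e_3$ form a basis of $\R^4$. The open cone $\Sigma\subset\Lambda$ which they generate contains $e$, because
$$
3(1+\rho)\,e=3\rho\,e_0+e_1+e_2+e_3 .
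$$
Suppose that $f$ were globally operator monotone on real symmetric triples over $(0,\infty)^3$. Proposition~\ref{P:nec} would give a realization of $F$ with $tI-T(y)\ge0$ on $\overline\Sigma$. At the point $e_0$ this inequality reads $T_3\le I$, which Proposition~\ref{P:obstruction} rules out. So there are commuting triples $\bA\le\bB$ of positive definite real matrices with $f(\bA)\not\le f(\bB)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $E=I_1\times\dots\times I_d$, where we may assume that $I_1,I_2,I_3$ differ from $\R$. For $j\le3$ let $\psi_j$ be a real M\"obius automorphism of $\Pi$ which maps $I_j$ onto $(0,\infty)$. Both $\psi_j$ and $\psi_j^{-1}$ are operator monotone on the respective intervals, and the kernel
$$
\frac{\psi_j(\zeta)-\overline{\psi_j(\zeta')}}{\zeta-\overline{\zeta'}}
$$
is positive semidefinite on $\Pi$. With $f$ as in Example~\ref{E:main}, the function $f(\psi_1(x_1),\psi_2(x_2),\psi_3(x_3))$ therefore has property (1). For (2), apply the maps $\psi_j^{-1}$ to the two triples of the example. Then complete both to $d$-tuples over $E$ by the same scalar matrices.
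\end{proof}

\begin{remark}
The two-variable results of \cite{AMY} and \cite{BPT} come from realizations whose resolvents stay regular on the set in question. Example~\ref{E:main} shows where this approach stops. The function $F$ has a realization on a space of dimension $3+6+10+15=34$, and the vector $(tI-T(y))^{-1}\beta(y)$ continues analytically to all of $\Lambda$. Local monotonicity uses only this vector. By Proposition~\ref{P:obstruction}, however, in {\em every} realization the operator $tI-T(y)$ fails to be invertible somewhere on the segment from $e$ to $e_0$, although $F$ is analytic there. It also follows that $f$ is not the restriction of any monotone function of noncommuting positive definite triples, since such a restriction would be globally monotone.

Step 3 of Proposition~\ref{P:obstruction} is a version of Hilbert's method for excluding sums of squares by linear relations among point evaluations; see \cite{Bl}. Sums of squares were used to obstruct determinantal representations by Kummer, Plaumann and Vinzant \cite{KPV}. The additional difficulty here is that one function must pass the sum-of-squares test at $e$ and fail it at another point $e_0$ of the same cone.

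The matrices in Theorem~\ref{T:main} come from a separation argument, and we have not estimated their size. We make no claim about the conjecture for general functions of two variables.
\end{remark}

\end{document}
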